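\documentclass[a4paper,12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{\indent\bf Theorem}[section]
\newtheorem{lem}[thm]{\indent\bf Lemma}
\theoremstyle{definition}
\newtheorem{rem}{\indent\it Remark}[section]
\numberwithin{equation}{section}
\def \re {\mathrm{Re\,}}
\def \im {\mathrm{Im\,}}
\def \z {\mathfrak{z}}
\def \R {\mathcal{R}}
\def \ba {\mathbf{a}}
\def \bb {\mathbf{b}}
\def \bc {\mathbf{c}}
\def \bh {\mathbf{h}}
\def \PV {$(\mathrm{P}_{\mathrm{V}})$}
\begin{document}
\title[Painlev\'e V]{A short proof of the full characterisation of
Painlev\'e V asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Shimomura has listed the behaviours near infinity, in the right half plane, of
all solutions of a generic Painlev\'e V equation in terms of their monodromy
data. We give a short proof of this theorem, including the elliptic and
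trigonometric cases, which he quotes from earlier work. The monodromy is
computed only at points where the solution equals $1$. There the isomonodromy
system is a confluent Heun equation, and the data are ratios of Wronskians of
its decaying solutions. The proof also corrects a half-period in the elliptic
phase shift.
\end{abstract}
\maketitle
\allowdisplaybreaks

\section{Introduction}\label{sc1}
The behaviour of a fifth Painlev\'e transcendent near infinity depends on the
direction and on the monodromy data. Andreev and Kitaev \cite{AK2, AK} found the
trigonometric and related truncated solutions on the positive real axis.
Further truncated solutions were studied in \cite{A, C}, and elliptic
asymptotics in generic directions in \cite{S, S24}. Shimomura
\cite[Theorem 2.12]{S25} completed this list and showed that, for generic
parameters, it accounts for every solution in $|\arg x|<\pi/2$.

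For $\theta_0,\theta_1,\theta_\infty\in\mathbb{C}$ write
$$
\eta_\pm=\tfrac12(\theta_0\pm\theta_1+\theta_\infty),\qquad
\rho=\tfrac12(\theta_0-\theta_1-\theta_\infty),\qquad c=1-\theta_0-\theta_1 .
$$
The equation in question is
\begin{equation}\tag*{(P$_\mathrm{V}$)}
y''=\Bigl(\frac1{2y}+\frac1{y-1}\Bigr)(y')^2-\frac{y'}x
+\frac{(y-1)^2}{2x^2}\Bigl(\eta_-^2y-\frac{\rho^2}y\Bigr)+\frac{cy}x
-\frac{y(y+1)}{2(y-1)},
\end{equation}
or equivalently
\begin{equation}\label{1.1}
\begin{split}
xy'&=xy-2\z(y-1)^2-(y-1)(\eta_-y-\theta_0-\eta_+),\\
x\z'&=y\z(\z+\eta_-)-y^{-1}(\z+\theta_0)(\z+\eta_+).
\end{split}
\end{equation}
Its solutions are meromorphic on the universal covering of
$\mathbb{C}\setminus\{0\}$ \cite{GLS}. Each of them, with a function $u(x)$ found
by a quadrature, keeps constant the monodromy data of
\begin{gather}\label{1.2}
\frac{d\Xi}{d\xi}=\Bigl(\frac x2\sigma_3+\frac{\mathcal{A}_0}\xi
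+\frac{\mathcal{A}_1}{\xi-1}\Bigr)\Xi,\\ \notag
\mathcal{A}_0=\begin{pmatrix}\z+\frac12\theta_0&-u(\z+\theta_0)\\
\z/u&-\z-\frac12\theta_0\end{pmatrix},\quad
\mathcal{A}_1=\begin{pmatrix}-\z-\frac12(\theta_0+\theta_\infty)&uy(\z+\eta_-)\\
-(\z+\eta_+)/(uy)&\z+\frac12(\theta_0+\theta_\infty)\end{pmatrix}
\end{gather}
\cite[Appendix C]{JM}, where $\sigma_j$ are the Pauli matrices.

The proof in \cite{S25} rests on three separate asymptotic studies of
\eqref{1.2}: along the real axis \cite{AK}, in generic directions \cite{S, S24},
and along the imaginary axis \cite{S18}. It also needs convergent two-parameter
expansions and their degenerations. We use none of these results. Instead we
look at \eqref{1.2} only when $y=1$, where it reduces to the scalar equation
\eqref{3.1}. The elliptic case then follows from four Wronskians, with no local
analysis at turning points and no theta functions. The other two cases are the
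Weber and Whittaker limits of the same equation. Away from the points $y=1$ the
solution is controlled by elementary perturbation arguments.

Besides the two facts quoted above, we use the Liouville--Green approximation,
classical formulas for special functions, and the existence of the modulus
$A_\phi$ that appears in the statement.

Several ideas are borrowed. The reduction to Heun-type equations at singular
values of a transcendent is well known \cite{DK, XXZ}. In \cite{XXZ} it is used
in the opposite direction, to deduce accessory parameters from known Painlev\'e
asymptotics. Masoero \cite{M} located poles of a Painlev\'e I solution by solving
a pair of Bohr--Sommerfeld conditions, and Section \ref{sc4} follows this plan.
The use of Wronskians of decaying solutions goes back to Sibuya \cite{Si}.
Following a small solution up to its first row of singularities is the matching
idea of \cite{CC}. Whittaker functions play the same role here as in
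\cite{S18, S25}.

Section \ref{sc2} contains the statements, the main one being Theorem
\ref{thm2.5}. The formulas agree with those of \cite{S25} except for the
half-period discussed in Remark \ref{rem2.1}. Section \ref{sc3} collects the
tools. Sections \ref{sc4}, \ref{sc5} and \ref{sc6} treat the three cases.

\section{Settings and Results}\label{sc2}
\subsection{Basic facts}\label{ssc2.1}
We assume throughout that
\begin{equation}\tag{$\Theta$}
\theta_0,\theta_1\notin\mathbb{Z},\qquad
\theta_\infty\pm\theta_0\pm\theta_1\notin2\mathbb{Z}\quad\text{for all signs},
\end{equation}
which is the hypothesis of \cite[Theorem 2.12]{S25}. Let
$\Xi=(I+O(\xi^{-1}))\exp(\frac12(x\xi-\theta_\infty\ln\xi)\sigma_3)$ be the
canonical solution of \eqref{1.2} in $|\arg(x\xi)-\pi/2|<\pi$. For
$|\arg x|<\pi/2$, continuation from the upper half plane anticlockwise around
$\xi=\iota$ $(\iota=0,1)$ multiplies $\Xi$ on the right by a matrix
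$M^\iota=(m^\iota_{ij})\in SL_2(\mathbb{C})$. These matrices satisfy
\begin{equation}\label{2.1}
\mathrm{tr}\,M^\iota=2\cos\pi\theta_\iota,\qquad
m^0_{11}m^1_{11}+m^0_{21}m^1_{12}=e^{-\pi i\theta_\infty}.
\end{equation}
The {\it monodromy manifold} $\mathcal{M}$ is the set of all pairs $M=(M^0,M^1)$
satisfying \eqref{2.1}, modulo simultaneous conjugation by diagonal matrices.
Put
$$
X_\iota=e^{\pi i\theta_\infty/2}m^\iota_{11},\qquad
\mu=e^{\pi i\theta_\infty}m^0_{21}m^1_{12}=1-X_0X_1 .
$$
By $(\Theta)$ and \eqref{2.1}, $m^0_{21}$ and $m^1_{12}$ cannot both vanish.
Scaling one of them to $1$, we see that $\mathcal{M}$ is the disjoint union of
the following regions, and that the indicated coordinates determine $M$:
\begin{align*}
&\R_1:\ \mu\ne0,\ X_0X_1\ne0, &&(X_0,X_1),\\
&\R_2:\ X_0X_1=0, &&(X_0,X_1),\\
&\R_{3\pm}:\ m^1_{12}=0,\ m^1_{11}=e^{\pm\pi i\theta_1},
&&q=m^1_{21}/m^0_{21}\in\mathbb{C},\\
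&\R_{4\pm}:\ m^0_{21}=0,\ m^0_{11}=e^{\pm\pi i\theta_0},
&&q=m^0_{12}/m^1_{12}\in\mathbb{C}.
\end{align*}

All estimates are for $x\to\infty$. A {\it strip of direction} $\phi$ is a set
$\{e^{i\phi}t\,;\ \re t>0,\ |\im t|<\kappa_0\}$ with any fixed $\kappa_0$. An
estimate in an open sector is meant to be uniform in closed subsectors.

\subsection{Elliptic asymptotics}\label{ssc2.2}
Let $0<|\phi|<\pi/2$. There is a unique $A=A_\phi$ such that all periods of
$e^{i\phi}p\,dz$, where $p=\sqrt{(z^2-A)/(z^2-1)}$, are purely imaginary. It
satisfies $0\le\re A_\phi\le1$, $A_{-\phi}=\overline{A_\phi}$, and
$\im A_\phi\ge0$ for $\phi>0$ \cite[Section 7]{S}. Let $k=A^{1/2}$, $\re k>0$.
The upper sheet is cut along $[-1,-k]$ and $[k,1]$, and $p(\infty)=1$ on it. The
cycle $\ba$ runs from $-k$ to $k$ on the upper sheet and returns on the lower
one. The cycle $\bb$ surrounds $[-1,-k]$ anticlockwise on the upper sheet. Put
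$$
\mathcal{E}_\bc=\int_\bc p\,dz,\qquad \Omega_\bc=\int_\bc\frac{dz}{(1-z^2)p}
\qquad(\bc=\ba,\bb).
$$
Then $\Omega_\ba=4K$ and $\Omega_\bb=2iK'$ in Jacobi's notation, and Legendre's
relation reads
\begin{equation}\label{2.2}
\mathcal{E}_\ba\Omega_\bb-\mathcal{E}_\bb\Omega_\ba=4\pi i .
\end{equation}

\begin{thm}\label{thm2.1}
Suppose that $0<\phi<\pi/2$, $\mu X_1\ne0$ and $\mathfrak{m}=1/X_1$, or that
$-\pi/2<\phi<0$, $\mu X_0\ne0$ and $\mathfrak{m}=X_0$. Then there is a solution
with data $M$ such that
$$
\frac{y+1}{y-1}=k\,\mathrm{sn}\Bigl(\frac{x-x_0}2;k\Bigr)+O(x^{-1}),\qquad
x_0=-\frac1{\pi i}(\Omega_\bb\ln\mu+\Omega_\ba\ln\mathfrak{m}),
$$
in every strip of direction $\phi$, outside discs of any fixed radius about the
poles of the main term.
\end{thm}

\begin{rem}\label{rem2.1}
In \cite[Theorem 2.1]{S25} the phase shift has the additional term
$-\Omega_\ba-\Omega_\bb$. Section \ref{sc4} shows that this term has to be
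omitted. Here is a formal check, which is not used in the proof. As $\phi\to0$
we have $\Omega_\bb\to i\infty$, and for $\mu=e^{2\pi i\beta}$ our rows of poles
pass through $(2n+1-2\beta)\Omega_\bb+O(1)$. So a row stays near the real axis
when $\re\beta\in\frac12+\mathbb{Z}$, as found in \cite{AK}. The additional term
would give $\re\beta\in\mathbb{Z}$. See also Remark \ref{rem5.1}.
\end{rem}

\subsection{Trigonometric asymptotics and truncated cases}\label{ssc2.3}
If $\mu\ne0$, write $\mu=e^{2\pi i\beta}$ with $-\frac12<\re\beta\le\frac12$, and
put
\begin{gather}\label{2.3}
a=-\frac{2^{\beta}e^{-\pi i(2\beta+1)/4}}{2\sqrt\pi}\Gamma(1-\beta)X_1,\qquad
b=-\frac{2^{-\beta}e^{-\pi i(2\beta-1)/4}}{2\sqrt\pi}\Gamma(1+\beta)X_0,\\
\label{2.4}
Y=ax^{\beta-1/2}e^{-ix/2},\qquad Z=bx^{-\beta-1/2}e^{ix/2}.
\end{gather}
The reflection formula for $\Gamma$ gives $2iab=\beta$.

\begin{thm}\label{thm2.2}
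For $M\in\R_1$ there is a solution with data $M$ such that, in every strip of
direction $0$,
\begin{equation}\label{2.5}
y=-\Bigl(\frac{1+Y+Z}{1-Y-Z}\Bigr)^2+O(x^{-1}),
\end{equation}
the error being measured in the chordal metric.
\end{thm}

\begin{rem}\label{rem2.2}
This contains all cases of \cite[Theorem 2.3]{S25}, whose constant $\hat v$ is
$-\sqrt2e^{-\pi i/4}a$. For $|\re\beta|<\frac12$ it gives
$y=-1-4(Y+Z)+O(x^{-1+2|\re\beta|})$. If $\beta_0\in\beta+\mathbb{Z}$ and
$\frac14<\re\beta_0<\frac34$, it gives
$y=\cot^2\tilde x+O(x^{-1+|\re\beta_0-1/2|})$ away from the poles, where
$e^{-2i\tilde x}=Y|_{\beta=\beta_0}$. For $\re\beta_0>\frac12$ one uses here that
$\beta\mapsto\beta+1$ in \eqref{2.3}, \eqref{2.4} turns $Y$ into $1/Z$.
\end{rem}

\begin{thm}\label{thm2.3}
For $M\in\R_2$, so that $\beta=0$, there is a solution with data $M$ as follows.
\par $(1)$ If $X_0=X_1=0$, it is $y_0=-1-4cx^{-1}+O(x^{-2})$ in $|\arg x|<\pi$.
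\par $(2)$ If $X_0=0$, it is $y_0-4Y(1+O(x^{-1/2}))$ in $-\pi<\arg x\le0$.
\par $(3)$ If $X_1=0$, it is $y_0-4Z(1+O(x^{-1/2}))$ in $0\le\arg x<\pi$.
\par\noindent
Formulas $(2)$ and $(3)$ also hold in every strip of direction $0$.
\end{thm}

For the remaining regions define $\ell$, $\gamma$ and $C$ by the following table,
and put $\varepsilon=Cx^\gamma e^{-x}$.
$$
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|c|c|c}
&\ell&\gamma&C\\ \hline
\R_{3+}&\rho&2\theta_1+\theta_\infty-1&
\dfrac{e^{-\pi i(\theta_1+\theta_\infty)}\Gamma(1-\theta_1)}
{\Gamma(-\rho)\Gamma(\eta_+)}\,q\\
\R_{3-}&-\eta_-&-2\theta_1+\theta_\infty-1&
\dfrac{e^{\pi i(\theta_1-\theta_\infty)}\Gamma(\theta_1)}
{\Gamma(1-\rho-\theta_1)\Gamma(\eta_-)}\,q\\
\R_{4-}&-\rho&2\theta_0-\theta_\infty-1&
\dfrac{e^{\pi i(\theta_0-\theta_\infty)}\Gamma(1-\theta_0)}
{\Gamma(\rho)\Gamma(\rho+\theta_1)}\,q\\
\R_{4+}&\eta_-&-2\theta_0-\theta_\infty-1&
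\dfrac{e^{-\pi i(\theta_0+\theta_\infty)}\Gamma(\theta_0)}
{\Gamma(1-\eta_+)\Gamma(-\eta_-)}\,q
\end{array}
$$

\begin{thm}\label{thm2.4}
For $M$ in one of these regions, with coordinate $q$, there is a solution $y_q$
with data $M$. On $\R_{3+}$ and $\R_{4-}$ it satisfies
$$
xy_0=\ell+O(x^{-1}),\qquad
xy_q=xy_0-\varepsilon\bigl(1+O(|x|^{-1}+|\varepsilon|)\bigr),
$$
and on $\R_{3-}$ and $\R_{4+}$ it satisfies
$$
x/y_0=\ell+O(x^{-1}),\qquad
x/y_q=x/y_0+x^2\varepsilon\bigl(1+O(|x|^{-1}+|\varepsilon|)\bigr).
$$
For $\R_{3\pm}$ the formula for $y_0$ holds in $|\arg x-\pi/2|<\pi$, and that for
$y_q$ holds in the part of $-\pi/2<\arg x<\pi$ where $|\varepsilon|$ is
sufficiently small. For $\R_{4\pm}$ they hold in the complex conjugate sectors.
\end{thm}

\subsection{Riemann-Hilbert correspondence to the monodromy manifold}
\label{ssc2.4}
Let $\mathcal{V}_\phi$ be the set of solutions of \PV\ in a strip of direction
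$\phi$. The following is \cite[Theorem 2.12]{S25}.

\begin{thm}\label{thm2.5}
Under $(\Theta)$, for each $|\phi|<\pi/2$ the monodromy map
$\mathcal{V}_\phi\to\mathcal{M}$ is bijective. If $\mu=0$, the solution with data
$M$ is described in the direction $\phi$ by Theorem $\ref{thm2.4}$. If
$\mu\ne0$, it is described
\par $(1)$ for $\phi=0$, by Theorem $\ref{thm2.2}$ if $X_0X_1\ne0$ and by Theorem
$\ref{thm2.3}$ otherwise;
\par $(2)$ for $\phi>0$, by Theorem $\ref{thm2.1}$ if $X_1\ne0$ and by Theorem
$\ref{thm2.3}$ otherwise;
\par $(3)$ for $\phi<0$, by Theorem $\ref{thm2.1}$ if $X_0\ne0$ and by Theorem
$\ref{thm2.3}$ otherwise.
\end{thm}

\begin{proof}
Injectivity is Lemma \ref{lem3.1} below. The listed cases exhaust $\mathcal{M}$,
and in each of them the theorem named provides a solution with data $M$.
\end{proof}

\section{Basic facts}\label{sc3}
\subsection{Uniqueness and symmetries}\label{ssc3.1}
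\begin{lem}\label{lem3.1}
Two solutions with the same data in $\mathcal{M}$ coincide.
\end{lem}

\begin{proof}
This is the usual Liouville argument. After rescaling $u$, the two canonical
solutions $\Xi$, $\tilde\Xi$ have the same $M^0,M^1$. They also have the same
Stokes matrices, since these are read off from the triangular factorisation of
$M^1M^0$. So $\tilde\Xi\Xi^{-1}$ is single-valued and tends to $I$ at infinity.
Near $\xi=\iota$ each of $\Xi,\tilde\Xi$ is an invertible holomorphic matrix
times $(\xi-\iota)^L$, where $e^{2\pi iL}=M^\iota$ and $L$ has eigenvalues
$\pm\theta_\iota/2$. As $\theta_\iota\notin\mathbb{Z}$, this determines $L$. Hence
$\tilde\Xi=\Xi$. Finally, $y$ is determined by the eigenvectors $(u,1)^T$ of
$\mathcal{A}_0$ and $(uy,1)^T$ of $\mathcal{A}_1$ for the eigenvalues
$-\theta_0/2$ and $-\theta_1/2$.
\end{proof}

We use two symmetries. First, system \eqref{1.2} is unchanged by
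\begin{equation}\tag{S}
\theta_1\mapsto-\theta_1,\qquad y\mapsto\tilde y=y\,\frac{\z+\eta_-}{\z+\eta_+},
\end{equation}
with $\z$ and $u$ fixed. This maps solutions of \eqref{1.1} to solutions with the
same $M$.

Second, $\sigma_1\overline{\Xi(1-\bar\xi)}\sigma_1$ is, up to a diagonal factor on
the right, the canonical solution of \eqref{1.2} with $\bar x$, $\bar y$ and the
parameters $(\bar\theta_1,\bar\theta_0,-\bar\theta_\infty)$. The map
$\xi\mapsto1-\bar\xi$ exchanges and reverses the two loops. Hence the solution
$\overline{y(\bar x)}$ for these parameters has data
$\bigl((\overline{M^1})^T,(\overline{M^0})^T\bigr)$. This {\it reflection} sends
$(X_0,X_1,\mu)$ to $(\bar X_1,\bar X_0,\bar\mu)$, exchanges $\R_{3\pm}$ with
$\R_{4\mp}$, and conjugates $q$. It turns the statements of Section \ref{sc2}
into one another. It therefore suffices to prove Theorem \ref{thm2.1} for
$\phi>0$, Theorem \ref{thm2.2}, Theorem \ref{thm2.3}\,(1),\,(2), and Theorem
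\ref{thm2.4} for $\R_{3\pm}$.

\subsection{The confluent Heun equation}\label{ssc3.2}
Call $x$ a {\it Heun point} of a solution if $y(x)=1$ and $\z(x)$ is finite. Put
$$
n_0=2\z+\theta_0,\qquad n_1=-n_0-\theta_\infty,\qquad v=1+4(n_0-n_1)/x .
$$
System \eqref{1.1} is regular at $y=1$. So every $x\ne0$ is a Heun point of a
solution with any prescribed value of $v$.

At a Heun point take $u=1$ and $z=2\xi-1$. For a vector solution
$(\Xi_1,\Xi_2)^T$ of \eqref{1.2}, the functions $\psi=\Xi_1-\Xi_2$ and
$\chi=\Xi_1+\Xi_2$ satisfy
$$
\psi_z=d\,\psi+\frac x4\chi,\qquad
\chi_z=\Bigl(\frac x4+\frac{n_0}{z+1}+\frac{n_1}{z-1}\Bigr)\psi-d\,\chi,
$$
where $d=\frac{\theta_0}{2(z+1)}+\frac{\theta_1}{2(z-1)}$. Thus \eqref{1.2} is
equivalent to
\begin{equation}\label{3.1}
\psi_{zz}=\Bigl(\frac{x^2}{16}\,\frac{z^2-v-4\theta_\infty z/x}{z^2-1}
+d_z+d^2\Bigr)\psi .
\end{equation}

Let $f,g$ be the solutions given by the two columns of $\Xi$. We regard $f$ as
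holomorphic off $[-1,\infty)$ and $g$ as holomorphic off $(-\infty,1]$. Then $f$
decays as $xz\to-\infty$ and $g$ decays as $xz\to+\infty$. Write $f_+,g_+$ and
$f_-,g_-$ for their restrictions to the upper and lower half planes, continued
across $(-1,1)$. The definition of $M$ says that
$$
f_-=m^0_{11}f_++m^0_{21}g_+,\qquad g_-=m^1_{11}g_+-m^1_{12}f_+ .
$$
With $[f,g]=fg_z-f_zg$ we obtain
\begin{equation}\label{3.2}
m^1_{11}=\frac{[f_+,g_-]}{[f_+,g_+]},\qquad
\mu=e^{\pi i\theta_\infty}\frac{[f_+,f_-][g_+,g_-]}{[f_+,g_+]^2}
=\frac{[f_+,f_-][g_+,g_-]}{[f_+,g_+][f_-,g_-]} .
\end{equation}
These ratios do not depend on the normalisations of $f$ and $g$.

We evaluate them by the Liouville--Green approximation
\cite[Chapter 6, Theorem 11.1]{O}.

\begin{lem}\label{lem3.2}
Let $P\ne0$ and $Q$ be holomorphic along a path to infinity on which
$\re\int P\,dz$ is increasing, and suppose that
$\omega(z)=\int_z^\infty|P^{-1/2}(P^{-1/2})_{zz}-Q/P|\,|dz|$ is finite. Then
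$\psi_{zz}=(P^2+Q)\psi$ has a solution
$$
\psi=P^{-1/2}e^{-\int P\,dz}(1+\epsilon),\qquad
|\epsilon|,\ |\epsilon_z/P|\le e^{\omega}-1 .
$$
\end{lem}

In our applications this solution decays, so it is a multiple of $f$ or $g$. The
multiple is fixed by the behaviour at infinity, and is the same for all paths
going to infinity in the same direction.

We also use the following {\it limit principle}. Suppose that a sequence of such
equations converges in a rescaled variable $s$. Suppose also that the paths and
the normalised main terms converge, and that $\omega\le O(1/|s|)+o(1)$ for large
$|s|$. Then the normalised solutions converge to the decaying solution of the
limit equation with the limiting main term. Indeed, their Cauchy data at one
point are bounded, and every limit of a subsequence has this asymptotic
behaviour.

\subsection{Solutions over bounded distances}\label{ssc3.3}
Put
$$
N=(y-1)\z(\z+\eta_-)+(y^{-1}-1)(\z+\theta_0)(\z+\eta_+),\qquad
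w=\frac{y+1}{y-1},\qquad E=v-\frac{16N}{x^2}.
$$
Note that $E=v$ at a Heun point. System \eqref{1.1} reads $xy'=xy-yN_\z$,
$x\z'=yN_y$. Hence $N'=x\z'=wN+(\theta_0+\theta_1)\z+\theta_0\eta_+$, and we get
the polynomial system
\begin{equation}\label{3.3}
\begin{split}
4w'&=1+v-2w^2-4(\theta_0+\theta_1)w/x,\qquad (x^2E)'=x(1+v),\\
v'&=w(v-E)-c(v-1)/x+4\theta_\infty(\theta_0-\theta_1)/x^2 .
\end{split}
\end{equation}
For small $w$ and $w'$ the definition of $N$ gives
$64(w^2-1)N/x^2=(v-1)^2+O(|w/x|+|x|^{-2})$. Eliminating $v$, we find
\begin{equation}\label{3.4}
E=w^2+\frac{4(w')^2}{1-w^2}+O(|w/x|+|x|^{-2}).
\end{equation}

\begin{lem}\label{lem3.3}
Let $A\in\mathbb{C}$, and let $\hat w(s)$ be a non-constant solution of
$4(\hat w')^2=(1-\hat w^2)(A-\hat w^2)$. Put $\hat y=(\hat w+1)/(\hat w-1)$ and
$\hat v=4\hat w'+2\hat w^2-1$, and suppose that $\hat y(0)\ne0,\infty$ and
$\hat v(0)\ne\infty$. If $(y,v)(x_1)=(\hat y,\hat v)(0)+O(1/x_1)$, then for bounded
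$s$ we have $y(x_1+s)=\hat y(s)+O(1/x_1)$ in the chordal metric, and
$v(x_1+s)=\hat v(s)+O(1/x_1)$ away from the poles of $\hat v$.
\end{lem}

\begin{proof}
We use three forms of \PV. Each is holomorphic in the unknowns and in $1/x$, and
$\hat w$ gives a solution of each at $1/x=0$.

Where $\hat w$ is finite, use \eqref{3.3}, with $E=A$ in the limit. The poles of
$\hat w$ are simple, with residue $\pm2$, and $\hat w$ is odd about each of them.
At a pole of residue $2$ we therefore have $\hat y=1$ and $\hat v\ne\infty$, and
we use \eqref{1.1} written for $(y,v)$. At a pole of residue $-2$ use the
corresponding system for $y(-x)$. This function solves \PV\ with $c$ replaced by
$-c$, that is, with parameters $(\theta_0+c,\theta_1+c,\theta_\infty)$.

Where $w\ne\pm1,\infty$, one passes from one form to another through $(w,w')$, by
maps holomorphic in $1/x$. The lemma now follows from finitely many applications
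of smooth dependence on initial values and parameters.
\end{proof}

\subsection{Truncated solutions}\label{ssc3.4}
The next lemma is classical (compare \cite{CC, C}). We include its proof.

\begin{lem}\label{lem3.4}
Let $F$ be holomorphic near $0\in\mathbb{C}\times\mathbb{C}^2$ with $F(0,0)=0$.
Suppose that $F_\bh(0,0)$ has eigenvalues $-1$ and $1$, and let $\mathbf{e}$ be an
eigenvector for $-1$. Then $\bh'=F(1/x,\bh)$ has a solution $\bh_0$ asymptotic in
$|\arg x-\pi/2|<\pi$ to the formal solution $\sum_{n\ge1}\bh^{(n)}x^{-n}$.

Let $-1+\gamma/x+O(x^{-2})$ be an eigenvalue of $F_\bh(1/x,\bh_0)$, and put
$\varepsilon=Cx^\gamma e^{-x}$. For each $C\in\mathbb{C}$ there is a solution
$$
\bh_C=\bh_0+\varepsilon\bigl(\mathbf{e}+O(|x|^{-1}+|\varepsilon|)\bigr)
$$
in the part of $-\pi/2<\arg x<\pi$ where $|\varepsilon|$ is small, with constants
independent of $C$. If $F(0,\bh)$ has no quadratic terms, then $|\varepsilon|$ in
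the error may be replaced by $|\varepsilon|^2$.
\end{lem}

\begin{proof}
We may assume that $F_\bh(0,0)=-\sigma_3$ and $\mathbf{e}=(1,0)^T$. Let $\Sigma$
be the sector $|\arg(x-iR)-\pi/2|<\pi-\delta$, with $R$ large. From each of its
points there are two rays in $\Sigma$ along which $\re x$ decreases and
increases, respectively, at rate at least $\sin\delta$. Integration along them
inverts $d/dx+\sigma_3$ on holomorphic functions, boundedly in each norm
$\sup_\Sigma|x^n\bh|$. Subtract a partial sum of the formal solution and apply
the contraction principle. The resulting $\bh_0$ does not depend on $n$ or
$\delta$, since it is the only uniformly small solution in $\Sigma$.

Now put $\bh=\bh_0+\varepsilon(I+T/x)(k_1,k_2)^T$, where the constant matrix $T$
removes the off-diagonal linear terms of order $1/x$. Then
$$
k_1'=G_1,\qquad k_2'=(2+O(1/x))k_2+G_2 .
$$
For bounded $k_1,k_2$, the functions $G_j$ and their Lipschitz constants are
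$O(|x|^{-2}+|\varepsilon|)$, or $O(|x|^{-2}+|\varepsilon|^2)$ if there are no
quadratic terms. The part of $\Sigma$ where $\arg(x-iR)<\pi-\delta$ and
$|\varepsilon|$ is small is invariant under translation to the right. Integrate
horizontally from $+\infty$, with limiting value $(1,0)$. This is again a
contraction, and it gives the stated error.
\end{proof}

\section{Proof of Theorem \ref{thm2.1}}\label{sc4}
Let $0<\phi<\pi/2$ and $A=A_\phi$. Then $\im A>0$. Indeed, for $0\le A\le1$ the
period $\mathcal{E}_\ba$ is real, $\mathcal{E}_\bb$ is imaginary, and they do not
both vanish.

\subsection{The Stokes graph}\label{ssc4.1}
By the choice of $A$, the function $h=\re e^{i\phi}\int_k^zp\,dz$ is well defined
up to sign. Moreover $|h|$ is even and vanishes at $0,\pm k,\pm1$.

\begin{lem}\label{lem4.1}
The set $\{h=0\}$ consists of three arcs in the first quadrant, joining $k$ to
$0$, $1$ and $\infty$, and of their images under $z\mapsto-z$.
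\end{lem}

\begin{proof}
We have $-\pi/2<\arg p<0$ on $(1,\infty)$, and $0<\arg p<\pi/2$ on the positive
imaginary axis. So $h$ is strictly monotone on both half lines. On $(0,1)$,
$\arg p$ increases strictly within $(0,\pi/2)$. So the derivative of $h$ vanishes
there at most once, and by Rolle's theorem $h\ne0$. Thus $\{h=0\}$ meets the axes
only at $0,\pm1$.

By the maximum principle for the subharmonic function $|h|$, this set contains no
closed curve. Three arcs issue from $k$ and one from $1$. Two opposite arcs issue
from each of $0$ and $\infty$. The three arcs from $k$ must therefore end at $0$,
$1$ and $\infty$, one at each. Together with their negatives they use up all the
ends.
\end{proof}

The complement consists of two simply connected domains,
$H_R\supset(0,1)\cup(1,\infty)$ and $H_L=-H_R$. From any regular boundary point
of either domain, the gradient line of $|h|$ runs inside it to infinity, in the
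direction $e^{-i\phi}$ or $-e^{-i\phi}$ respectively. Move the cuts onto the arcs
from $k$ to $1$ and from $-k$ to $-1$. Then $p^{1/2}$, with value $1$ at infinity,
is single-valued on the cut plane.

\subsection{Four Wronskians}\label{ssc4.2}
Consider \eqref{3.1} with $x$ in a strip of direction $\phi$ and $v=A+B/x$, where
$B$ is bounded. Put
$$
P=\frac x4p+\frac{B+4\theta_\infty z}{8(1-z^2)p},\qquad
J_\bc=\frac x4\mathcal{E}_\bc+\frac B8\Omega_\bc .
$$
On a fixed gradient line the coefficient of \eqref{3.1} is
$P^2+O((1+|z|)^{-2})$. Lemma \ref{lem3.2} applies to $\pm P$ with
$\omega=O(1/x)$. After normalisation,
$$
f=p^{-1/2}e^{\int_0^zP\,dz}(1+O(1/x))\ \text{ in }H_L,\qquad
g=p^{-1/2}e^{-\int_0^zP\,dz}(1+O(1/x))\ \text{ in }H_R .
$$
The paths of integration lie in the respective domains. The formulas hold at
regular boundary points, and $f_z/f$ and $-g_z/g$ equal $\frac x4p\,(1+O(1/x))$
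there. Let $\doteq$ denote equality up to a factor $-\frac x2(1+O(1/x))$.

At $z=0$ we get $[f_+,g_-]\doteq1$.

At a point of the arc from $k$ to $\infty$ we get
$[f_+,g_+]\doteq\exp(-\oint P\,dz)$, where the loop surrounds the right cut
anticlockwise. By the symmetry $z\mapsto-z$, the even part of $P$ contributes
$-J_\bb$ to this integral. The odd part contributes half of its integral over a
large circle, namely $-\pi i\theta_\infty/2$. Thus
$$
[f_+,g_+]\doteq e^{J_\bb+\pi i\theta_\infty/2}.
$$

Both sides of the right cut border on $H_R$, and there $g$ equals $g_+$ and $g_-$.
One passes from the first side to the second clockwise around $1$. This changes
the sign of $P$ and multiplies $p^{-1/2}$ by $-i$. Likewise, on the left cut one
passes from $f_+$ to $f_-$ anticlockwise around $-1$, and $p^{-1/2}$ is multiplied
by $i$. Hence
$$
[g_+,g_-]\doteq i\,e^{-2\int_0^1P\,dz},\qquad
[f_+,f_-]\doteq i\,e^{-2\int_{-1}^0P\,dz},
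$$
with integrals along the real axis. In $2\int_{-1}^1P\,dz$ the odd part cancels,
and deforming the path onto the graph gives the value $J_\ba-2J_\bb$. By
\eqref{3.2}, the data of \eqref{3.1} therefore satisfy
\begin{equation}\label{4.1}
X_1=e^{-J_\bb}(1+O(1/x)),\qquad \mu=-e^{-J_\ba}(1+O(1/x)).
\end{equation}

\subsection{Inversion}\label{ssc4.3}
Now let $M$ be given, with $\mu X_1\ne0$. For $m,n\in\mathbb{Z}$ let $(x_*,B_*)$
solve the linear equations
$$
J_\ba=-\ln\mu+(2n+1)\pi i,\qquad J_\bb=\ln\mathfrak{m}+2m\pi i .
$$
By \eqref{2.2} we have $\pi ix=\Omega_\bb J_\ba-\Omega_\ba J_\bb$, so that
$$
x_*=x_0+(2n+1)\Omega_\bb-2m\Omega_\ba .
$$
Let $x_*$ be large and lie in a strip of direction $\phi$. Then
$\re(x_*\mathcal{E}_\bc)$ is bounded for both cycles, and hence so is
$\re(B_*\Omega_\bc)$. As $\Omega_\bb/\Omega_\ba\notin\mathbb{R}$, $B_*$ is bounded.

By \eqref{4.1}, equation \eqref{3.1} has data $M$ provided that a fixed invertible
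linear function of $(x-x_*,B-B_*)$ equals a certain continuous function, which is
$O(1/x_*)$ on the unit ball. Brouwer's theorem gives such a point $(x,B)$ within
$O(1/x_*)$ of $(x_*,B_*)$. So there is a solution with data $M$ having a Heun
point $x_*+O(1/x_*)$, at which $v=A+O(1/x_*)$. By Lemma \ref{lem3.1} it is the
same solution for all $x_*$.

At these points apply Lemma \ref{lem3.3} with
$\hat w(s)=k\,\mathrm{sn}((s+\Omega_\bb)/2)=1/\mathrm{sn}(s/2)$, for which
$\hat y(0)=1$ and $\hat v(0)=A$. Any given strip is covered by discs of a fixed
radius about the points $x_*$ of a wider strip. This proves the theorem. \qed

\section{Proofs of Theorems \ref{thm2.2} and \ref{thm2.3}}\label{sc5}
\subsection{The Weber limit}\label{ssc5.1}
\begin{lem}\label{lem5.1}
Suppose that a solution has Heun points $x_j\to\infty$ with $\arg x_j\to0$, and
that $\nu_j=x_jv(x_j)/(8i)$ tends to $\nu$, where $\re\nu>-\frac12$. Then, with
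principal branches,
$$
\mu=-e^{-2\pi i\nu},\qquad
X_1=\frac{\sqrt{2\pi}}{\Gamma(\nu+\frac12)}(-2ix_j)^{\nu_j}e^{ix_j/2}(1+o(1)).
$$
\end{lem}

\begin{proof}
Let $x=x_j$, and let $r=\sqrt{z^2-1}\sim z$ be cut along $[-1,1]$. Put
$$
\Phi=\frac x4r+\nu_j\ln\frac{r+i}z-\frac{\theta_\infty}2\ln(z+r),\qquad
P=\Phi_z=\frac1r\Bigl(\frac{xz}4-\frac{i\nu_j}z-\frac{\theta_\infty}2\Bigr).
$$
The set $\im r=\pm1$ consists of four curves from $0$ to infinity, one in each
quadrant, which are tangent to the diagonals at $0$. On them the coefficient of
\eqref{3.1} is $P^2+O(z^{-2})$. Lemma \ref{lem3.2} applies where $|xz^2|$ is large,
with $\omega=O(1/|xz^2|)$ for $|z|\le1$. So for such $z$ on the two right-hand
curves we may take $g=(r/z)^{1/2}e^{-\Phi}(1+O(1/(xz^2)))$, with principal
branches.

Put $s=e^{-\pi i/4}(x/2)^{1/2}z$ and $n=\nu-\frac12$. Equation \eqref{3.1} tends to
Weber's equation $\psi_{ss}=(s^2/4-\nu)\psi$. Its solution $D_n(s)$ behaves like
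$s^ne^{-s^2/4}$ as $s\to+\infty$. Near $z=0$ in $\pm\im z>0$ we have
$$
r=\pm i\bigl(1-\tfrac12z^2+O(z^4)\bigr),\qquad (r+i)/z\sim(\pm2i/z)^{\pm1}.
$$
The limit principle therefore gives
\begin{gather*}
g_+/\kappa_+\to D_n(s),\qquad g_-/\kappa_-\to G:=D_{-n-1}(is),\\
\kappa_\pm=\bigl(e^{\pm\pi i/4}(x/2)^{1/2}\bigr)^{1/2\mp\nu_j}\,2^{\mp\nu_j}\,
e^{\mp i(x-\pi\theta_\infty)/4}.
\end{gather*}
In the same way, suitable multiples of $f_+$ and $f_-$ tend to
$F:=D_{-n-1}(-is)$ and $D_n(-s)$. By \cite[Chapter XVI]{WW},
$$
D_n(\pm s)=\frac{\Gamma(n+1)}{\sqrt{2\pi}}
\bigl(e^{\pm\pi in/2}G+e^{\mp\pi in/2}F\bigr).
$$
The last ratio in \eqref{3.2} is unaffected by rescaling any of the four
solutions, so $\mu=e^{-2\pi in}$. The first ratio gives
$$
m^1_{11}=\frac{\kappa_-}{\kappa_+}\,
\frac{\sqrt{2\pi}\,e^{-\pi in/2}}{\Gamma(n+1)}(1+o(1)),\qquad
\frac{\kappa_-}{\kappa_+}=e^{-\pi i/4}(2x)^{\nu_j}e^{i(x-\pi\theta_\infty)/2},
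$$
which is the formula for $X_1$.
\end{proof}

\begin{rem}\label{rem5.1}
For small $v$ and large $\nu$ one has, formally, $J_\ba\approx2\pi i\nu$ and
$e^{-J_\bb}\approx(16e/v)^\nu e^{ix/2}$. By Stirling's formula, Lemma \ref{lem5.1}
then matches both signs in \eqref{4.1}. This is a second check of Remark
\ref{rem2.1}, since the lemma leads to exactly the constants of \cite{AK}.
\end{rem}

\subsection{From small solutions to Heun points}\label{ssc5.2}
Put $y=-(1+\tau)^2/(1-\tau)^2$, so that $w=2\tau/(1+\tau^2)$. Then \PV\ becomes
$$
\tau''+\frac{\tau'}x+\frac\tau4=\frac{\tau(\tau^2+4(\tau')^2)}{2(1+\tau^2)}
+\frac{c(1-\tau^2)}{4x}+\frac{G(\tau)}{x^2},
$$
with $G$ holomorphic in $|\tau|<1$. Define $U,V$ by $\tau=U+V+c/x$ and
$2i\tau'=U-V$. Then
\begin{equation}\label{5.1}
\begin{gathered}
U'=-\tfrac i2U+\mathcal{N}+R_1,\qquad V'=\tfrac i2V-\mathcal{N}+R_2,\\
\mathcal{N}=\frac{V-U}{2x}+\frac{2iUV(U+V)}{1+(U+V)^2}.
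\end{gathered}
\end{equation}
Here $R_1,R_2$ are holomorphic in $(U,V,1/x)$ and are
$O((|U|+|V|)^2/|x|+|x|^{-2})$.

Let $a,b\in\mathbb{C}$ and $\beta=2iab$, and define $Y,Z$ by \eqref{2.4}. Let
$\mathcal{C}$ be the curve $|x^\beta e^{-ix/2}|=1$ tending to $+\infty$. On it
$\im x=O(\ln|x|)$.

\begin{lem}\label{lem5.2}
Let $a\ne0$ and $\re\beta<1$, and suppose that a solution satisfies
\begin{equation}\label{5.2}
(U,V)=(Y,Z)+O(x^{-3/2})\quad\text{on }\mathcal{C}.
\end{equation}
Then \eqref{2.5} holds above $\mathcal{C}$ wherever $Y$ is bounded. Moreover
$\mu=e^{2\pi i\beta}$, and $X_1$ is related to $a$ by \eqref{2.3}.
\end{lem}

\begin{proof}
{\it Step 1.} Move up from $x_1\in\mathcal{C}$ along $x=x_1+it$ until
$|Y|=\frac12$. On the way $t=O(\ln|x|)$, $|Y|\asymp|x|^{-1/2}e^{t/2}$ and
$Z/Y=O(e^{-t})$. Since $Y'=(-\frac i2-\frac1{2x}+2iYZ)Y$, the pair $(Y,Z)$
satisfies the first equation of \eqref{5.1} up to $O((|Y|^2+|Z|)/|x|)$. It
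satisfies the second up to $O(Y/x)$.

Put $\Delta=(|U-Y|+|V-Z|)/|Y|$. While $\Delta\le\frac12$, the terms
$\mathcal{N},R_1,R_2$ have Lipschitz constant $O(|Y|^2)$. The remaining linear
parts have solutions $e^{\pm t/2}$, so variation of constants gives
$$
\Delta(t)=O\Bigl(\frac1{|x|}+\frac1{|x|}\int_0^t(|Y|+e^{-t'}+e^{t'-t})\,dt'
+\int_0^t|Y|^2\Delta\,dt'\Bigr).
$$
The first integral and $\int|Y|^2dt'$ are bounded. By Gronwall's inequality
$\Delta=O(1/x)$. This proves \eqref{2.5} for $|Y|\le\frac12$.

{\it Step 2.} The points where $Y=\frac12$ are spaced $4\pi+o(1)$ apart, and
$Z=O(1/x)$ near them. Apply Lemma \ref{lem3.3} at these points, with $A=0$ and
$\hat w=2\hat Y/(1+\hat Y^2)$, $\hat Y=\frac12e^{-is/2}$. This proves \eqref{2.5}
for bounded $Y$. Together with Step 1 and the first equation of \eqref{3.3}, it
also shows that
\begin{equation}\label{5.3}
1+v=\frac{-4iY}{(1-iY)^2}+O(|Z|+|x|^{-1})
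\end{equation}
away from $Y=-i$. By Rouch\'e's theorem there are Heun points $x_j\to\infty$ with
$Y(x_j)=i+O(1/x_j)$.

{\it Step 3.} On $\mathcal{C}$, \eqref{3.4} and \eqref{5.2} give
$xE=16xYZ+O(x^{-1/2})=-8i\beta+O(x^{-1/2})$. Integrate $(x^2E)'=x(1+v)$ vertically
from $\mathcal{C}$ to $x_j$. On this segment $\arg Y=\pi/2+o(1)$ and
$dx=2i(1+O(1/x))\,dY/Y$. Since $E=v$ at $x_j$, \eqref{5.3} yields
$$
x_jv(x_j)=-8i\beta+8\int_0^i\frac{dY}{(1-iY)^2}+O(x_j^{-1/2})
=8i(\tfrac12-\beta)+O(x_j^{-1/2}).
$$
So Lemma \ref{lem5.1} applies with $\nu=\frac12-\beta$, and
$x_j^{\nu_j}e^{ix_j/2}\to-ia$. It gives $\mu=e^{2\pi i\beta}$ and
$X_1=-ia\sqrt{2\pi}\,(-2i)^{1/2-\beta}/\Gamma(1-\beta)$, which is the first formula
of \eqref{2.3}.
\end{proof}

\subsection{Proof of Theorem \ref{thm2.2}}\label{ssc5.3}
Define $a,b\ne0$ by \eqref{2.3}. We construct a solution satisfying \eqref{5.2}.

Give $U,V,1/x$ the weights $1,1,2$. Then $\mathcal{N}$ has weight at least $3$, and
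$R_1,R_2$ have weight at least $4$. A monomial $U^jV^kx^{-l}$ in the equation for
$U$ is removed by adding a multiple of it to $U$, unless $j-k=1$. The same holds
for $V$ unless $j-k=-1$. The exceptional monomials have odd weight. So a
polynomial change of $U,V$ by terms of weights $3$ and $4$ turns \eqref{5.1} into
$$
U'=\bigl(-\tfrac i2-\tfrac1{2x}+2iUV\bigr)U+O_5,\qquad
V'=\bigl(\tfrac i2-\tfrac1{2x}-2iUV\bigr)V+O_5,
$$
where $O_5$ denotes terms of weight at least $5$. This change does not affect
\eqref{5.2}.

Put $U=\alpha_1Y$, $V=\alpha_2Z$ and $\delta=\beta(\alpha_1\alpha_2-1)$. On
$\mathcal{C}$, for $|\alpha_1|,|\alpha_2|\le2$,
$$
\alpha_1'=\delta\alpha_1/x+O(x^{-2}),\qquad
\alpha_2'=-\delta\alpha_2/x+O(x^{-2}),\qquad \delta'=O(x^{-2}).
$$
Solve backwards along $\mathcal{C}$, starting with $\alpha_1=\alpha_2=1$ at a
distant point. We get first $\delta=O(1/x)$ and then
$\alpha_1,\alpha_2=1+O(1/x)$, with constants independent of the starting point. In
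particular the solution extends back to a fixed point of $\mathcal{C}$. Let the
starting point tend to infinity and take a convergent subsequence. The limit
satisfies \eqref{5.2}.

By Lemma \ref{lem5.2} this solution has the given $\mu$ and $X_1\ne0$, hence the
given $M$. In a strip of direction $0$, $Y$ is bounded and $Z\to0$. The lemma gives
\eqref{2.5} in the part of the strip above $\mathcal{C}$. Below $\mathcal{C}$,
repeat Step 1 downwards, with the roles of $(U,Y)$ and $(V,Z)$ exchanged. \qed

\subsection{Proof of Theorem \ref{thm2.3}}\label{ssc5.4}
Apply Lemma \ref{lem3.4} to \eqref{5.1}, with $ix/2$ as independent variable.
There are no quadratic terms at $1/x=0$. We have $\bh_0=O(x^{-2})$ in
$|\arg x|<\pi$, and $\gamma=-\frac12$. For every $a$, with $b=\beta=0$, we obtain a
solution
$$
(U,V)=\bh_0+Y\bigl((1,0)+O(|x|^{-1}+|Y|^2)\bigr)
$$
in the part of $-\pi<\arg x<\pi/2$ where $Y$ is small. This gives the formulas in
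(1) and (2), and also \eqref{5.2}. If $a\ne0$, Lemma \ref{lem5.2} shows that
$\mu=1$ and that $X_1\ne0$ is as in \eqref{2.3}. Hence $X_0=0$. The monodromy data
depend continuously on the initial values, so letting $a\to0$ shows that
$X_0=X_1=0$ for $y_0$. \qed

\section{Proof of Theorem \ref{thm2.4}}\label{sc6}
\subsection{The Whittaker limit}\label{ssc6.1}
\begin{lem}\label{lem6.1}
Suppose that a solution has Heun points $x_j\to\infty$ with $\arg x_j\to\pi/2$ and
$\z(x_j)=-\eta_-+O(1/x_j)$. Then $M\in\R_{3-}$, and
$$
e^{x_j}x_j^{2\theta_1-\theta_\infty}\to
\frac{e^{\pi i(\theta_1-\theta_\infty)}\Gamma(\theta_1)}
{\Gamma(1-\rho-\theta_1)\Gamma(\eta_-)}\,q .
$$
\end{lem}

\begin{proof}
Let $x=x_j$ and $\lambda=x\xi$. In the $\lambda$-plane the loops come from
$i\infty$, and the loop around $0$ passes to the left of $x$. We have
$n_0=\theta_1-\theta_\infty+O(1/x)$ and $n_1=-\theta_1+O(1/x)$. Equation
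\eqref{3.1} becomes $\psi_{\lambda\lambda}=(P^2+Q)\psi$ with
$$
P=\frac12+\frac{n_0}{2\lambda}+\frac{n_1}{2(\lambda-x)},\qquad
Q=O(|\lambda|^{-2}+|\lambda-x|^{-2}).
$$
On the horizontal rays to the left of $0$ and of $x$, Lemma \ref{lem3.2} gives
$$
f=e^{\lambda/2}(-\lambda)^{n_0/2}(x-\lambda)^{n_1/2}
\bigl(1+O(|\lambda|^{-1}+|\lambda-x|^{-1})\bigr),
$$
with principal branches. In the variable $t=\lambda-\iota x$ $(\iota=0,1)$ the
equation tends to Whittaker's equation
$$
\psi_{tt}=\Bigl(\frac14+\frac{\kappa}{t}+\frac{m^2-1/4}{t^2}\Bigr)\psi,\qquad
\kappa=\tfrac12\lim n_\iota,\quad m=\tfrac12(\theta_\iota-1).
$$
By the limit principle $f/c_\iota\to W_{\kappa,m}(-t)$, where $c_0=x^{n_1/2}$ and
$c_1=e^{x/2}(e^{-\pi i}x)^{n_0/2}$.

Recall from \cite[Chapter XVI]{WW} that
$W_{\kappa,m}=\sum_\pm\frac{\Gamma(\mp2m)}{\Gamma(1/2\mp m-\kappa)}M_{\kappa,\pm m}$,
where $M_{\kappa,\pm m}(t)=t^{1/2\pm m}(1+O(t))$. It follows that the Wronskian of
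$W_{\kappa,m}(t)$ and $W_{\kappa,m}(e^{2\pi i}t)$ is
$2\pi i/(\Gamma(\frac12+m-\kappa)\Gamma(\frac12-m-\kappa))$. On the other hand, the
Wronskian of $f$ and its continuation around $\lambda=\iota x$ is
$m^\iota_{21}[f,g]$. By $(\Theta)$ we conclude that $m^0_{21}m^1_{21}\ne0$ and
$$
\frac{m^1_{21}}{m^0_{21}}=\frac{c_1^2}{c_0^2}\,
\frac{\Gamma(\eta_-)\Gamma(1-\rho-\theta_1)}{\Gamma(\theta_1)}(1+o(1)).
$$
This is the stated limit.

Finally, apply the limit principle on the ray to the right of $x$. A multiple of
$g$ tends to the decaying solution of the limit equation for $\iota=1$, which is
$e^{-t/2}t^{\theta_1/2}$. This is an eigenfunction of the local monodromy, whereas
the limit of $f/c_1$ is not. So the two limits form a basis. The diagonal entries
of $M^1$ are unaffected by rescaling $f$ and $g$, and therefore
$m^1_{22}=e^{\pi i\theta_1}$ and $m^1_{11}=e^{-\pi i\theta_1}$. Since $\det M^1=1$
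and $m^1_{21}\ne0$, we get $m^1_{12}=0$.
\end{proof}

\subsection{Construction of the solutions}\label{ssc6.2}
In terms of $\zeta=xy$, system \eqref{1.1} is polynomial in $1/x$:
\begin{align*}
\zeta'&=\zeta-2\z-\theta_0-\eta_++(1+4\z+2\theta_0+\theta_\infty)\zeta/x+O(x^{-2}),\\
\z'&=-(\z+\theta_0)(\z+\eta_+)/\zeta+\zeta\z(\z+\eta_-)/x^2 .
\end{align*}
Since $\rho\ne0$, it is holomorphic near $(\zeta,\z)=(\rho,-\eta_+)$. At $1/x=0$
this point is an equilibrium, with Jacobian matrix
$\left(\begin{smallmatrix}1&-2\\0&-1\end{smallmatrix}\right)$. So Lemma
\ref{lem3.4} applies with $\mathbf{e}=-(1,1)^T$. With
$\gamma=2\theta_1+\theta_\infty-1$, the formal solution gives
$$
\zeta_0=\rho\bigl(1+\gamma/x+O(x^{-2})\bigr),\qquad
\z_0=-\eta_++\rho\theta_1\eta_+x^{-2}+O(x^{-3}).
$$
Along it the lower left entry of the Jacobian matrix is $O(x^{-2})$. The relevant
eigenvalue is thus $-\rho/\zeta_0+O(x^{-2})=-1+\gamma/x+O(x^{-2})$. For every $C$,
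with $\varepsilon=Cx^\gamma e^{-x}$, we obtain a solution
\begin{equation}\label{6.1}
(\zeta,\z)=(\zeta_0,\z_0)-\varepsilon\bigl((1,1)+O(|x|^{-1}+|\varepsilon|)\bigr).
\end{equation}
Its image under (S) satisfies $x/\tilde y=x^2(\z+\eta_+)/(\zeta(\z+\eta_-))$, where
the denominator is close to $-\rho\theta_1\ne0$. Hence
\begin{equation}\label{6.2}
\frac x{\tilde y_0}=-\eta_++O(x^{-1}),\qquad
\frac x{\tilde y}=\frac x{\tilde y_0}
+\frac{x^2\varepsilon}{\rho\theta_1}\bigl(1+O(|x|^{-1}+|\varepsilon|)\bigr).
\end{equation}

Let $C\ne0$. By \eqref{6.2} and Rouch\'e's theorem, $\tilde y$ has Heun points
$x_j\to\infty$ with $\arg x_j\to\pi/2$ and $x_j\varepsilon(x_j)\to\rho\theta_1$. At
these points $\z=-\eta_++O(1/x_j)$. Apply Lemma \ref{lem6.1} with $-\theta_1$ in
place of $\theta_1$. It shows that the common data of $y$ and $\tilde y$ satisfy
$m^1_{12}=0$, $m^1_{11}=e^{\pi i\theta_1}$ and
\begin{equation}\label{6.3}
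\frac C{\rho\theta_1}=\frac{e^{-\pi i(\theta_1+\theta_\infty)}\Gamma(-\theta_1)}
{\Gamma(1-\rho)\Gamma(\eta_+)}\,q .
\end{equation}
By continuity the same holds for $C=0$. The coefficient of $q$ is finite and
non-zero by $(\Theta)$, so every $q\in\mathbb{C}$ occurs.

Formulas \eqref{6.1} and \eqref{6.3} are the assertion for $\R_{3+}$. Formulas
\eqref{6.2} and \eqref{6.3}, with $-\theta_1$ renamed $\theta_1$, are the assertion
for $\R_{3-}$. The regions $\R_{4\mp}$ follow by reflection. This proves Theorem
\ref{thm2.4}, and completes the proof of Theorem \ref{thm2.5}. \qed

\begin{thebibliography}{99}
\bibitem{A} F. V. Andreev, On special solutions of the fifth Painlev\'e equation,
J. Math. Sci. (New York) {\bf 99} (2000), 802--807.
\bibitem{AK2} F. V. Andreev and A. V. Kitaev, Exponentially small corrections to
divergent asymptotic expansions of solutions of the fifth Painlev\'e equation,
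Math. Res. Lett. {\bf 4} (1997), 741--759.
\bibitem{AK} F. V. Andreev and A. V. Kitaev, Connection formulae for asymptotics
of the fifth Painlev\'e transcendent on the real axis, Nonlinearity {\bf 13}
(2000), 1801--1840.
\bibitem{CC} O. Costin and R. D. Costin, On the formation of singularities of
solutions of nonlinear differential systems in antistokes directions, Invent.
Math. {\bf 145} (2001), 425--485.
\bibitem{C} R. D. Costin, Truncated solutions of Painlev\'e equation
P$_{\mathrm{V}}$, SIGMA {\bf 14} (2018), 117.
\bibitem{DK} B. Dubrovin and A. Kapaev, A Riemann--Hilbert approach to the Heun
equation, SIGMA {\bf 14} (2018), 093.
\bibitem{GLS} V. I. Gromak, I. Laine and S. Shimomura, {\it Painlev\'e Differential
Equations in the Complex Plane}, de Gruyter, Berlin, 2002.
\bibitem{JM} M. Jimbo and T. Miwa, Monodromy preserving deformation of linear
ordinary differential equations with rational coefficients. II, Phys. D {\bf 2}
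(1981), 407--448.
\bibitem{M} D. Masoero, Poles of int\'egrale tritronqu\'ee and anharmonic
oscillators. A WKB approach, J. Phys. A {\bf 43} (2010), 095201; Asymptotic
localization from WKB analysis, Nonlinearity {\bf 23} (2010), 2501--2507.
\bibitem{O} F. W. J. Olver, {\it Asymptotics and Special Functions}, Academic
Press, New York, 1974.
\bibitem{S18} S. Shimomura, Three-parameter solutions of the PV Schlesinger-type
equation near the point at infinity and the monodromy data, SIGMA {\bf 14}
(2018), 113.
\bibitem{S} S. Shimomura, Elliptic asymptotic representation of the fifth
Painlev\'e transcendents, Kyushu J. Math. {\bf 76} (2022), 43--99; corrected
version, arXiv:2012.07321.
\bibitem{S24} S. Shimomura, Two error bounds of the elliptic asymptotics for the
fifth Painlev\'e transcendents, Kyushu J. Math. {\bf 78} (2024).
\bibitem{S25} S. Shimomura, Full characterisation of Painlev\'e V asymptotics and
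nonlinear monodromy-Stokes structure, arXiv:2509.01385.
\bibitem{Si} Y. Sibuya, {\it Global Theory of a Second Order Linear Ordinary
Differential Equation with a Polynomial Coefficient}, North-Holland, Amsterdam,
1975.
\bibitem{WW} E. T. Whittaker and G. N. Watson, {\it A Course of Modern Analysis},
4th ed., Cambridge University Press, 1927.
\bibitem{XXZ} J. Xia, S.-X. Xu and Y.-Q. Zhao, Isomonodromy sets of accessory
parameters for Heun class equations, arXiv:2101.02864.
\end{thebibliography}
\end{document}
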